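# How accurate can a single-spin approximation be? Uniform bounds for black-hole-binary inspirals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inspiral of a non-precessing black-hole binary depends on two spins, but is often modeled with one. Pürrer, Hannam, Ajith and Husa tested this approximation on five signals at one mass ratio and with one noise curve. They found that at $7M_\odot$ its bias stays below the statistical error up to a signal-to-noise ratio (SNR) of 50. We give bounds that hold for every mass ratio, all spins and every noise curve on the same frequency band. We construct a single-spin model that assigns to each binary its true mass ratio, and its total mass to within 0.07%. The phase error is at most 0.08 rad with the spin terms of the original test, and at most 0.24 rad with spin terms through 3.5 post-Newtonian order. The corresponding matches exceed 0.996 and 0.97. No single-spin model that preserves the mass ratio can lower these worst-case phase errors by more than a factor of 1.6. The restriction on the band cannot be dropped: as the total mass tends to zero in a fixed detector, the worst-case match of every continuous three-parameter model tends to zero. In that limit the signal fixes both spins, up to one explicit alternative.

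## I. Introduction

Gravitational-wave measurements of black-hole binaries compare detector data with large families of templates. If the spins are parallel to the orbital angular momentum, the templates depend on two masses and two spins. The spins act mainly through one combination, and this has led to three-parameter models based on the effective spin $\chi_{\rm IMR}$ [2] or the reduced spin $\chi_{\rm PN}$ [3, 4].

The reduced-spin model is effective in searches. It is known to be faithful, with matches above 0.97 at the true parameters, when either the masses or the spins are equal [1, 4]. Pürrer, Hannam, Ajith and Husa [1] studied its biases away from those cases, using five signals at mass ratio 4. At $7M_\odot$ the best-fit symmetric mass ratio was wrong by up to 14%, yet remained within the statistical uncertainty at SNR 50. They concluded that one spin suffices at low masses, and that both spins might be measurable near $50M_\odot$. A later Bayesian survey found that the smaller spin is constrained only at SNRs of about 100 or more [5].

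Other work has identified well-measured combinations of masses and spins [6–8], traced paths of low mismatch [9], and forecast that decihertz detectors can measure both spins [10]. These studies are numerical and use particular noise curves. To our knowledge, they leave open how large the single-spin error can be across the whole parameter space, and how small any model could make it.

Here we answer both questions for the post-Newtonian (PN) inspiral. We follow curves in parameter space along which the waveform changes slowly, an idea used for dimensional reduction in Ref. [11]. We choose the curves so that the change can be bounded without reference to a noise curve. We treat only the dominant harmonic of the inspiral, and do not revisit the merger-dominated results of Refs. [1, 5]. No simulations are used.

Sec. II defines the waveforms and our measures of accuracy. Sec. III constructs the model and bounds its error, and Sec. IV shows that the bound is nearly optimal. Sec. V treats the low-mass limit.

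## II. Preliminaries

### A. Spin parameters

We take $m_1\ge m_2$, opposite to the convention of Ref. [1]. Let $M=m_1+m_2$, $q=m_1/m_2$, $X_i=m_i/M$, $\eta=X_1X_2$ and $\delta=X_1-X_2$. The spins satisfy $|\chi_i|\le1$. We use

$$a=X_1\chi_1+X_2\chi_2,\qquad b=X_1\chi_1-X_2\chi_2,\qquad p=\delta b .$$

Then $|a|,|b|\le1$, $\chi_{\rm IMR}=a$ and $\chi_{\rm PN}=(94a+19p)/113$. Also $p=a-4\eta\chi_s$, where $\chi_s=(\chi_1+\chi_2)/2$.

### B. Waveform models

We use restricted TaylorF2 waveforms $\tilde h\propto f^{-7/6}e^{i\Psi}$. With $v=(\pi Mf)^{1/3}$,

$$\Psi=2\pi ft_c-\phi_c+\frac{3}{128\eta}\Phi(v),$$

$$\Phi=v^{-5}+\varphi_2v^{-3}+\varphi_3v^{-2}+\varphi_4v^{-1}+\varphi_5\ln v+(\varphi_6-326.10\ln4v)\,v+\varphi_7v^2 .$$

The coefficients [4, 12, 13] are, in our variables,

$$
\begin{aligned}
\varphi_2&=\tfrac{3715}{756}+\tfrac{55}{9}\eta,\qquad \varphi_3=-16\pi+\tfrac13(94a+19p),\\
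\varphi_4&=30.10+53.86\eta+42.85\eta^2-50a^2-\tfrac58b^2,\\
\varphi_5&=481.77-68.07\eta-(733.26+18.33\eta)a-(236.30+28.33\eta)p,\\
\varphi_6&=173.81-3308.32\eta+44.01\eta^2-98.63\eta^3\\
&\quad+\big[1968.73a+408.41p+(125.63+120\eta)a^2+156.81ap-(20.24+34.86\eta)b^2\big],\\
\varphi_7&=953.51+786.47\eta-307.70\eta^2\\
&\quad+\big[-(5892.30-4356.21\eta+4.24\eta^2)a-(2358.52-75.82\eta+37.12\eta^2)p\\
&\qquad-\pi(400a^2+\tfrac{15}{2}b^2)+590a^3+5a^2p+\tfrac{85}{8}ab^2+\tfrac{25}{12}pb^2\big].
\end{aligned}
$$

The decimals are rounded values of exact constants, and the margins below absorb the rounding. We consider two phases.

- **Phase A** omits the square brackets. It has spin terms through 2.5PN order, as in the model of Ref. [4] that was tested in Ref. [1].
- **Phase B** includes them, and so has the linear, quadratic and cubic spin terms through 3.5PN order.

Horizon absorption is omitted in both.

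### C. Matches, dephasing and confidence regions

The match $\mathfrak m$ is the normalized noise-weighted overlap, maximized over time and phase shifts. Signal and template are integrated over the same frequencies. In Secs. III and IV these frequencies lie in the band

$$0.1175\le v\le0.4083 ,\tag{1}$$

with $v$ computed from the mass of the signal. For $M\ge7M_\odot$ this band contains all frequencies from 15 Hz to the Schwarzschild innermost stable circular orbit, which is the range used in Ref. [1].

We define the *dephasing* of two waveforms as

$$\mathcal D=\min_{t,\phi}\ \max_f\,|\Delta\Psi(f)-2\pi ft-\phi| .$$

The overlap is a weighted average of the cosine of the phase difference. For $\mathcal D\le\pi/2$ and any noise curve it follows that

$$\mathfrak m\ge\cos\mathcal D .\tag{2}$$

Following Refs. [1, 14], we use the threshold $\mathfrak m\ge1-3.12/\rho^2$ for a three-parameter 90% confidence region at SNR $\rho$. If a template reaches this match with the signal, its zero-noise log-likelihood is within 3.12 of that of any template, including the best fit. By Eq. (2), this is guaranteed when

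$$\rho\,\mathcal D\le2.497 .\tag{3}$$

## III. Results for all mass ratios and spins

### A. The single-spin model

**Theorem 1.** *For each $\eta\in(0,1/4]$, the space of $(M,\chi_1,\chi_2)$ is filled by curves along which $\chi_1$ decreases as $\chi_2$ increases. Their projections onto the spin square do not depend on $M$. Any two binaries on one curve satisfy*

$$\mathcal D\le K|\Delta\chi_2|,\qquad|\Delta\ln M|\le7\times10^{-4}\,|\Delta\chi_2| ,$$

*where $K=0.08$ for phase A and $K=0.24$ for phase B. For phase A and $q\le4$ one can take $K=0.0663$.*

To obtain a single-spin model, we choose one template on each curve. Follow the curve from the signal towards $\chi_2=0$, stopping early if $|\chi_1|$ reaches 1. The end point lies in the set

$$\Sigma=\{\chi_2=0\}\cup\{\chi_1=1,\ \chi_2>0\}\cup\{\chi_1=-1,\ \chi_2<0\}.$$

Each curve meets $\Sigma$ exactly once. We call the value of $a$ at that point $\chi_*$. It is a continuous function of $\eta$ and the two spins, and it serves as the spin parameter of the model. Since $|\Delta\chi_2|\le|\chi_2|\le1$, Eqs. (2) and (3) give the following.

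**Corollary.** *Every binary is assigned a single-spin template with the same mass ratio, a total mass within 0.07%, and $\mathcal D\le K|\chi_2|$. For every noise curve on the band (1), the match is at least the value below, and the template lies in the 90% confidence region up to at least the SNR below.*

| Signals | Phase | $\mathcal D$ at most | Match | SNR |
|---|---|---|---|---|
| $q\le4$, $\lvert\chi_2\rvert\le0.75$, any $\chi_1$ | A | 0.0498 | 0.9987 | 50 |
| all $q$, all spins | A | 0.08 | 0.9968 | 31 |
| all $q$, all spins | B | 0.24 | 0.971 | 10 |

The first row contains the inspiral signals of Ref. [1]. For the new model it establishes their SNR of 50 on a full region of parameter space, and for arbitrary noise. The best-fit template need not have the true mass ratio, but the true mass ratio cannot be excluded below the stated SNR.

One can also keep the usual equal-spin templates, by following each curve to the diagonal $\chi_1=\chi_2$. This gives $\mathcal D\le K|\chi_1-\chi_2|$.

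The rest of this section proves Theorem 1.

### B. Interpolation at four frequencies

Let $D=v\,d/dv$ and $L=(D+5)(D+2)D(D-3)$. The kernel of $L$ is spanned by $v^{-5},v^{-2},1,v^3$. These are the leading effects of changing the mass, spin, phase and arrival time. We will need

$$Lv^{-3}=-36v^{-3},\quad Lv^{-1}=16v^{-1},\quad L\ln v=-30,$$

$$Lv=-36v,\quad L(v\ln4v)=-36v(1+\ln4v),\quad Lv^2=-56v^2 .$$

Fix four nodes in $J=[0.117,0.409]$. Let $Ig$ be the element of the kernel that agrees with $g$ at the nodes. Write $\alpha[g]$ and $\beta[g]$ for its coefficients of $v^{-5}$ and $v^{-2}$.

The next lemma is a form of Pólya's mean-value theorem [15].

**Lemma 1.** *Suppose that $Lw>0$ and $|Lg|\le\theta\,Lw$ on an interval containing the nodes. Then $|g-Ig|\le\theta|w-Iw|$ on that interval. If the interval is $(0,0.409]$ and $v^5g,v^5w\to0$ as $v\to0$, then also $|\alpha[g]|\le\theta|\alpha[w]|$.*

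*Proof.* Since $(D-\mu)u=v^{\mu+1}(v^{-\mu}u)'$, Rolle's theorem shows that $Lu$ has a zero whenever $u$ has five. Hence $w-Iw$ vanishes only at the nodes. At any other point, let $c$ be the value of $(g-Ig)/(w-Iw)$. The function $(g-Ig)-c(w-Iw)$ then has five zeros, so $Lg=c\,Lw$ somewhere, and $|c|\le\theta$. For the last claim, multiply by $v^5$ and let $v\to0$. ∎

Table I gives our nodes and comparison functions $w$. The entries $(\alpha,\beta)$ follow from the $4\times4$ interpolation equations. Because $Lw>0$, the same Rolle argument shows that $D(w-Iw)$ has at most three zeros. The maximum of $|w-Iw|$ on $J$ is therefore found among the two endpoints and the three turning points listed.

**Table I.** Interpolation data.

| | Phase A | Phase B |
|---|---|---|
| nodes | 0.121, 0.159, 0.257, 0.386 | 0.1214, 0.163, 0.27, 0.3893 |
| $(\alpha,\beta)$ of $v^{-3}$ | $(4.81\times10^{-3},\ 6.202)$ | $(4.98\times10^{-3},\ 6.065)$ |
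| of $v^{-1}$ | $(-3.910\times10^{-5},\ 0.10694)$ | $(-4.211\times10^{-5},\ 0.10951)$ |
| of $\ln v$ | $(1.184\times10^{-5},\ -0.020864)$ | $(1.304\times10^{-5},\ -0.021903)$ |
| of $v$ | $(2.48\times10^{-6},\ -0.003608)$ | $(2.80\times10^{-6},\ -0.003886)$ |
| of $v\ln4v$ | $(1.68\times10^{-6},\ -0.00195)$ | $(1.96\times10^{-6},\ -0.00220)$ |
| of $v^2$ | $(7.22\times10^{-7},\ -0.000946)$ | $(8.34\times10^{-7},\ -0.001045)$ |
| $w$ | $32/v-7\ln v-73v^2$ | $60/v+127\ln v-2470v^2$ |
| $Lw$ | $512/v+210+4088v^2$ | $960/v-3810+138320v^2$ |
| $\alpha[w]$ | $-1.387\times10^{-3}$ | $-2.931\times10^{-3}$ |
| turning points | 0.134, 0.199, 0.327 | 0.136, 0.208, 0.337 |
| the five values of $w-Iw$ | 1.768, −1.791, 1.745, −1.848, 1.857 | 5.077, −5.066, 5.122, −5.108, 5.145 |
| bound $E$ on $\lvert w-Iw\rvert$ | 1.86 | 5.15 |

### C. Exchanging one spin for the other

Subscripts $a$ and $b$ denote derivatives at fixed masses. Write $\Phi_b=\delta P+bQ$, where

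$$
\begin{aligned}
P&=\tfrac{19}{3}v^{-2}-(236.30+28.33\eta)\ln v\\
&\quad+\big[(408.41+156.81a)v+(-2358.52+75.82\eta-37.12\eta^2+5a^2+6.25b^2)v^2\big],\\
Q&=-1.25v^{-1}-\big[(40.47+69.72\eta)v+(47.12-21.25a)v^2\big],\\
\Phi_a&=\tfrac{94}{3}v^{-2}-100av^{-1}-(733.26+18.33\eta)\ln v+\big[A_6v+A_7v^2\big],
\end{aligned}
$$

and

$$
\begin{aligned}
A_6&=1968.73+408.08a+\eta(240a-627.22\chi_s),\\
A_7&=-5892.30+4356.21\eta-4.24\eta^2-2513.27a+1770a^2+10ap+10.63b^2 .
\end{aligned}
$$

Set $\sigma=\beta[P]/\beta[\Phi_a]$, $\tau=\beta[Q]/\beta[\Phi_a]$ and $s_0=\delta\sigma+b\tau$. The function

$$g_0=\Phi_b-s_0\Phi_a=\delta G+bH,\qquad G=P-\sigma\Phi_a,\quad H=Q-\tau\Phi_a ,$$

has $\beta[g_0]=0$. We claim that on $(0,0.409]$,

$$|Lg_0|\le\theta\,Lw,\qquad\theta=\begin{cases}\delta+0.052&\text{(A)},\\ \delta(1+1.05\eta)+0.1&\text{(B)}.\end{cases}\tag{4}$$

Each comparison with $Lw$ below asserts the positivity of an explicit convex function of $v$, and can be checked at its single minimum.

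**Phase A.** Table I gives

$$\beta[\Phi_a]=46.632+0.383\eta-10.694a,\qquad\beta[P]=11.263+0.591\eta,\qquad\beta[Q]=-0.1337 .$$

Thus $0.1964\le\sigma\le0.317$ and $-0.0038\le\tau<0$. At fixed $\eta$, the quantities $a\sigma$, $\tau$ and $a\tau$ are affine functions of $\sigma$, and $\sigma$ is monotone in $a$. So $LG$ and $LH$ lie between their values at $a=\pm1$. For $0\le\eta\le1/4$ these values give

$$-318/v\le LG\le\max\{507/v+292,\ -314/v+2903\},\qquad-26/v\le LH\le83 .$$

Hence $|LG|\le Lw$ and $|LH|\le0.052\,Lw$, which proves Eq. (4).

**Phase B.** Table I now gives

$$43.99\le\beta[\Phi_a]+9.30a+1.85a^2\le46.53,$$

$$12.37\le\beta[P]+0.61a\le12.53,\qquad0<\beta[Q]\le0.16 .$$

It follows that $\beta[\Phi_a]\ge32.8$, $0.24\le\sigma\le0.37$ and $0<\tau\le0.005$.

We treat $\sigma$ as a free variable in this range and write $G=G_0+\eta G_1$. Here $G_0$ is obtained by setting the explicit factors of $\eta$ in $P$ and $\Phi_a$ to zero.

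Use $-10\le10ap+10.63b^2\le20.63$ and $0\le b^2\le1$ to bound $LG_0$ from above. The resulting bound is affine in $\sigma$ and convex in $a$, so it is largest at one of four corners:

| $(a,\sigma)$ | Upper bound on $LG_0$ |
|---|---|
| $(-1,0.24)$ | $-384/v+1810+4430v+110450v^2$ |
| $(1,0.24)$ | $384/v+1810+190v+42900v^2$ |
| $(-1,0.37)$ | $-592/v-1050+11740v+98900v^2$ |
| $(1,0.37)$ | $592/v-1050+11320v-5200v^2$ |

All four lie below $Lw$. The closest approach is in the first row, where the gap is 16 at $v=0.318$.

Bounding each power of $v$ separately gives the remaining inequalities:

$$
\begin{gathered}
LG_0\ge-592/v-1051-9400v^2\ge-Lw,\\
|LG_1|\le720+11600v+87000v^2\le1.05\,Lw,\\
-0.1\,Lw\le-28/v-111-460v^2\le LH\le-12/v+2560v+3840v^2\le0.1\,Lw .
\end{gathered}
$$

Together these prove Eq. (4).

### D. Adjusting the total mass

A change of mass at fixed $\eta$ changes $\Phi$ by $\frac13D\Phi\;d\ln M$. We use it to cancel $\alpha[g_0]$. Define

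$$k=D\Phi-\frac{\beta[D\Phi]}{\beta[\Phi_a]}\Phi_a,\qquad\nu=-\frac{\alpha[g_0]}{\alpha[k]},\qquad s=s_0+\nu\,\frac{\beta[D\Phi]}{\beta[\Phi_a]} .$$

Then

$$g=g_0+\nu k=\Phi_b-s\Phi_a+\nu D\Phi$$

has $\alpha[g]=\beta[g]=0$. Its interpolant $Ig$ is therefore a pure time and phase shift.

Crude estimates suffice for this correction. We have

$$D\Phi=-5v^{-5}-3\varphi_2v^{-3}-2\varphi_3v^{-2}-\varphi_4v^{-1}+\varphi_5+(\varphi_6-326.1-326.1\ln4v)v+2\varphi_7v^2 .$$

For both phases, $4.91\le\varphi_2\le6.45$, $-88\le\varphi_3\le-12.5$ and $|\varphi_4|\le46.3$. For phase A, $|\varphi_6-326.1|\le980$ and $|\varphi_7|\le1140$. For phase B these two bounds are 3700 and 11500, and $|A_6|\le2600$, $|A_7|\le6800$.

With Table I, these ranges give

$$|\beta[D\Phi]|\le140,\qquad\alpha[D\Phi]\le-5.04,\qquad|\alpha[\Phi_a]|\le0.028,\qquad|\alpha[k]|\ge4.9 .$$

Lemma 1 and Eq. (4) then yield

$$|\nu|\le\nu_0\theta,\qquad\nu_0=2.84\times10^{-4}\ \text{(A)},\quad\nu_0=6.0\times10^{-4}\ \text{(B)}.$$

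Consequently $s_-\le s<0.4$, where $s_-=0.195\delta-0.004$ for phase A and $s_-=0.236\delta-0.006$ for phase B.

The same ranges give, on $J$,

$$|Lk|\le\begin{cases}697/v^3+7000/v+86400+53000v+128000v^2&\text{(A)},\\ 697/v^3+7700/v+95300+553000v+2930000v^2&\text{(B)}.\end{cases}$$

Both expressions are below $130\,Lw$ on $J$, with the closest approach at $v=0.117$. A second use of Lemma 1 gives

$$|g-Ig|\le(1+130\nu_0)\,\theta E\quad\text{on }J.\tag{5}$$

### E. Proof of Theorem 1

The curves are the solutions of

$$\frac{da}{db}=-s,\qquad\frac{d\ln M}{db}=3\nu .\tag{6}$$

The right-hand sides are smooth and independent of $M$. Along a solution,

$$2X_1\,d\chi_1=(1-s)\,db,\qquad2X_2\,d\chi_2=-(1+s)\,db .$$

Since $|s|<1$, the two spins move in opposite directions, and

$$|db|\le\frac{1-\delta}{1+s_-}\,|d\chi_2| .$$

In both phases $\theta(1-\delta)/(1+s_-)\le0.371$. This gives $|\Delta\ln M|\le3\nu_0\times0.371\,|\Delta\chi_2|$, which implies the stated mass bound. Along an entire curve, the value of $v$ at fixed $f$ changes by less than 0.05%. The band (1) therefore stays inside $J$.

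At fixed $f$, the phase changes along the curve at the rate $d\Psi/db=3g/(128\eta)$. The part $Ig$ integrates to a time and phase shift. We bound the remainder by Eq. (5) and use $(1-\delta)/\eta=4/(1+\delta)$, obtaining

$$\mathcal D\le\frac{3}{32}\,(1+130\nu_0)\,E\,\frac{\theta}{(1+\delta)(1+s_-)}\,|\Delta\chi_2| .$$

For phase A the coefficient of $|\Delta\chi_2|$ increases with $\delta$. It is below 0.0663 at $\delta=0.6$, which is $q=4$, and below 0.0799 at $\delta=1$. For phase B, substituting $\eta=(1-\delta^2)/4$ shows that the last fraction is at most 0.46 on $[0,1]$. The coefficient is then below 0.2395. ∎

## IV. Limits on any single-spin model

We now allow the spin parameter and the templates to be arbitrary, and ask only that the mass ratio be preserved. The argument uses the Borsuk–Ulam theorem, as in the theory of nonlinear widths [16]. That theorem states that a continuous map from the 2-sphere to $\mathbb R^2$ takes equal values at some antipodal pair.

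**Theorem 2.** *Suppose that, for each $\eta$, a model assigns two real labels continuously to $(M,\chi_1,\chi_2)$, and one template phase to each pair of labels. For all sufficiently small $\eta$, some binary has dephasing from its template of at least 0.054 for phase A, and at least 0.15 for phase B.*

*Proof.* Evaluate $\Phi$ and its derivatives at $\eta=0$, $\delta=1$ and $a=b=a_0$. Take $a_0=1$ for phase A and $a_0=-1$ for phase B. Let $\Lambda[u]=\sum_i\Lambda_iu(v_i)$ be the five-point functional with $\sum_i|\Lambda_i|=1$ that annihilates

$$1,\qquad v^3,\qquad D\Phi,\qquad\Phi_a+\Phi_b .$$

These four functions are independent on the points below. Solving the four linear equations gives:

| $v_i$ | 0.1175 | 0.136 | 0.21 | 0.334 | 0.408 | $\Lambda[\Phi_b]$ |
|---|---|---|---|---|---|---|
| $\Lambda_i$ (A) | 0.08302 | −0.20186 | 0.28707 | −0.29814 | 0.12991 | 1.159 |
| $\Lambda_i$ (B) | 0.08333 | −0.20308 | 0.28744 | −0.29692 | 0.12923 | 3.276 |

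By continuity, we may move $a_0$ slightly inside $(-1,1)$, and the first point slightly inside the band, with an arbitrarily small change in $\Lambda[\Phi_b]$.

Consider the binaries

$$M=M_0e^{3\eta x_1},\qquad\chi_1=a_0+\eta x_2,\qquad\chi_2=x_3 ,$$

with $x$ on the boundary of the box $|x_1|,|x_2|\le R$, $|x_3|\le1$. They are all physical when $\eta$ is small. By the Borsuk–Ulam theorem, some pair $\pm x$ has the same labels, and hence the same template. Uniformly in $x$, the phases of this pair differ by

$$\frac{3}{64}\big[x_1D\Phi+(x_2+x_3)(\Phi_a+\Phi_b)-2x_3\Phi_b\big]+O(\eta).$$

If $|x_3|=1$, applying $\Lambda$ shows that their mutual dephasing is at least $\frac{3}{32}\Lambda[\Phi_b]-O(\eta)$. Otherwise $|x_1|=R$ or $|x_2|=R$. The same bound then holds for a sufficiently large fixed $R$, by the independence of the four functions.

By the triangle inequality, one member of the pair has dephasing at least $\frac{3}{64}\Lambda[\Phi_b]-O(\eta)$ from the common template. The constant is 0.0543 for phase A and 0.153 for phase B. ∎

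The best possible worst-case dephasing thus lies in $[0.054,0.08]$ for phase A and in $[0.15,0.24]$ for phase B. These intervals are disjoint. The 3PN and 3.5PN spin terms, absent from the original test, raise the unavoidable error by a factor of at least 1.8.

The lower bounds concern the largest phase error across the band. They do not exclude a smaller mismatch for a particular detector.

## V. Results in the low-mass limit

Now fix a noise curve and a band $0<f_1\le f\le f_2$, and let $M\to0$. The signal then leaves the range (1) and enters the regime where PN theory is most accurate. Only $\varphi_2$, $\varphi_3$ and $\varphi_4$ enter the argument. It therefore applies to both phases, and to TaylorF2 at any higher finite order.

### A. Twin binaries

At fixed masses and fixed $\chi_{\rm PN}$, substitute $a=(113\chi_{\rm PN}-19\delta b)/94$ into $\varphi_4$. Completing the square gives

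$$\varphi_4=\text{const}-\frac58\Big(1+\frac{7220}{2209}\delta^2\Big)(b-b_*)^2,\qquad b_*=\frac{42940\,\delta\,\chi_{\rm PN}}{2209+7220\,\delta^2}.\tag{7}$$

Hence the phase through 2PN order determines the spins up to the reflection $b\to2b_*-b$. We call the reflected binary the *twin*. It may violate the Kerr bound, in which case it can be discarded. For equal masses it is the same binary with its labels exchanged.

For unequal masses a binary and its twin differ first at 2.5PN order, by

$$\Delta\varphi_5=-(88.08+24.63\eta)\,\delta\,\Delta b .$$

Their dephasing therefore stays bounded as $M\to0$.

### B. Breakdown of three-parameter models

**Theorem 3.** *Let $M\to0$ with the noise curve and band fixed.*

*(i) Fix $\eta$, $\chi_1$, $\chi_2$ and any $\mathfrak m_0>0$. Every binary whose match with this signal is at least $\mathfrak m_0$ has $M'/M=1+O(M)$ and $\eta'=\eta+O(M)$. Its spins are within $O(M^{1/3})$ of those of the signal or its twin. If $b=b_*$, the last estimate becomes $O(M^{1/6})$.*

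*(ii) The fitting factor of the reduced-spin model tends to zero, unless the signal or its twin has equal spins.*

*(iii) Let $U$ be any nonempty open set of $(\eta,\chi_1,\chi_2)$. Consider any model that continuously assigns three real labels to each binary, and an arbitrary template to each triple of labels. The smallest match between a signal and its template, over $U$ and total masses in $[M,2M]$, tends to zero.*

*Proof.* Put $y=(f/f_1)^{1/3}$ and $\epsilon=(\pi Mf_1)^{1/3}$. Modulo constants, every phase difference, including a time shift, lies in a fixed finite-dimensional space $V$ of analytic functions of $y$.

We first show that the overlap tends to zero when the phase difference tends to infinity in $V$. Write such a sequence as $\lambda_nF_n$, with $\lambda_n\to\infty$ and $\|F_n\|=1$. Pass to a subsequence with $F_n\to F$. Then $F$ is not constant, so $F'$ has finitely many zeros in the band. For a smooth weight supported away from those zeros, integration by parts bounds the overlap integral by $O(1/\lambda_n)$. Such weights are dense in $L^1$, so the integral tends to zero for the actual weight $f^{-7/3}/S_n(f)$.

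A match of at least $\mathfrak m_0$ therefore bounds the differences of the coefficients of $y^{-5},y^{-3},y^{-2},y^{-1}$ by a constant independent of $M$. These coefficients are

$$c_j=\frac{3}{128\eta}\,\varphi_j\,\epsilon^{\,j-5},\qquad j=0,2,3,4,\qquad\varphi_0=1 .$$

(i) The relative differences in $c_0$ and $c_2$ are $O(\epsilon^5)$ and $O(\epsilon^3)$. The combination $c_2c_0^{-3/5}\propto\varphi_2\eta^{-2/5}$ has a strictly negative derivative on $(0,1/4]$. Hence $\Delta\eta$ and $\Delta\ln M$ are $O(\epsilon^3)$, and $\Delta\delta=O(\epsilon^{3/2})$ even at equal masses.

The bounds on $c_3$ and $c_4$ then give $\Delta\varphi_3=O(\epsilon^2)$ and $\Delta\varphi_4=O(\epsilon)$. By Eq. (7), $(b-b_*)^2$ differs by $O(\epsilon)$, which proves the claim.

(ii) The reduced-spin templates are the equal-spin waveforms, and their parameters form a closed set. If neither the signal nor its twin belongs to it, part (i) excludes a match of $\mathfrak m_0$ for all small $M$. This holds for every $\mathfrak m_0>0$.

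(iii) Choose a closed box in $U$ on which $b\ne b_*$. Identify its product with $[M,2M]$ with the unit 4-cube. We use Lebesgue's covering theorem [17]: if a finite open cover of this cube has no point in more than four sets, then one of its sets meets two opposite faces.

Cover the image of the cube in $\mathbb R^3$ by open sets of diameter less than $1/n$, with no point in more than four of them. The connected components of their preimages form an open cover of the cube with the same multiplicity bound. Taking a finite subcover, we find a component that meets two opposite faces.

Fix an integer $N$. This component contains points at which one coordinate equals $0,1/N,\dots,1$. Letting $n\to\infty$ and using compactness, we obtain $N+1$ binaries with identical labels and mutual distances at least $1/N$.

Let $\epsilon$ refer to the lower mass $M$. The vector $(c_0\epsilon^5,c_2\epsilon^3,c_3\epsilon^2,c_4\epsilon)$ is then a continuous function on the cube that does not depend on $M$. It is injective, by the argument of part (i) and the fixed sign of $b-b_*$. So for each pair of our binaries some $|\Delta c_j|$ tends to infinity, and their largest pairwise match $\mu$ tends to zero.

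Let $\mathfrak m_i$ be the matches of these binaries with their common template. Shift each normalized signal $\hat h_i$ in time and phase to realize $\mathfrak m_i$. The Cauchy–Schwarz inequality gives

$$\Big(\sum_i\mathfrak m_i\Big)^2\le\Big\|\sum_i\hat h_i\Big\|^2\le(N+1)(1+N\mu).$$

Thus $\min_i\mathfrak m_i\le[(N+1)^{-1}+\mu]^{1/2}$. Let $M\to0$ and then $N\to\infty$. ∎

## VI. Conclusions

We have bounded the error of the single-spin approximation across the whole aligned-spin parameter space, on the inspiral band studied in Ref. [1]. The model defined by Eq. (6) is faithful at every mass ratio, for all spins and for every noise curve. It preserves the mass ratio exactly and the total mass to 0.07%. Among models that preserve the mass ratio, its worst-case dephasing is optimal to within a factor of 1.6.

With the original spin terms, it keeps the true mass ratio inside the 90% confidence region up to SNR 50 for $q\le4$ and $|\chi_2|\le0.75$, and up to SNR 31 in general. With the 3.5PN spin terms our guarantee falls to SNR 10. Theorem 2 shows that most of the increase in worst-case dephasing is unavoidable.

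The success of one spin parameter at stellar masses does not extend to arbitrarily light binaries. As $M\to0$, every continuous three-parameter model loses faithfulness. At any fixed positive match threshold, the confidence region contracts onto the true spins and at most one twin. This result is asymptotic, and we have not determined the mass at which it becomes important for a given detector. It is consistent with the decihertz forecasts of Ref. [10], and does not conflict with the $7M_\odot$ results of Ref. [1].

All of these statements concern the dominant harmonic of PN waveforms. Lemma 1 applies to any sufficiently smooth phase, so the same construction could be tried on inspiral-merger-ringdown models. Their spin-dependent amplitudes would require a separate bound.
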